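\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\ZZZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
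\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tZ}{\widetilde{Z}}

\begin{document}

\title{Spanning configurations in arbitrary Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two parabolic subgroups of a complex reductive group are {\em incident} if they share a Borel subgroup. We study the space of tuples of parabolic subgroups in which prescribed subtuples have no common incident parabolic of a prescribed type. We present the Chow ring of every such space. When the subtuples form a totally balanced hypergraph, we construct an affine paving, present the integral cohomology ring, and give a basis of products of Schubert classes. No larger class of hypergraphs has this property. The case of $GL_k$ with one constraint contains Rhoades' presentation of the cohomology of spanning subspace configurations, and our theorem supplies an extension to all Lie types, as he asked.
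\end{abstract}

\keywords{subspace configuration, parabolic subgroup, cohomology, totally balanced hypergraph}
\maketitle

\section{Introduction}
\label{Introduction}

This paper determines the integral cohomology of a class of open subvarieties of products of generalized flag varieties. The class is defined for every reductive group. For the general linear group, it includes spaces of tuples of subspaces with lower bounds on the dimensions of many overlapping partial sums.

Our starting point is the case of one bound. Let $\alpha \in [k]^r$ have sum $n \geq k$, where $[k] := \{1,\dots,k\}$, and put $Gr(\alpha,k) := Gr(\alpha_1,k) \times \cdots \times Gr(\alpha_r,k)$. The space of {\em spanning configurations} is
\[
X_{\alpha,k} := \{ (V_1,\dots,V_r) \in Gr(\alpha,k) \,:\, V_1 + \cdots + V_r = \CC^k \}.
\]
Split the variables $\xx = (x_1,\dots,x_n)$ into consecutive batches $\xx^{(1)},\dots,\xx^{(r)}$ of sizes $\alpha_1,\dots,\alpha_r$, and let $\symm_\alpha$ be the group of permutations preserving each batch. We write $e_d$, $h_d$, and $s_\mu$ for the elementary, complete homogeneous, and Schur polynomials.

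\begin{theorem}[Rhoades {\cite[Thm.~1.4]{Rhoades}}]
\label{rhoades-theorem}
Let $I_{\alpha,k} \subseteq \ZZ[\xx]$ be generated by the $h_d(\xx^{(i)})$ with $d > k-\alpha_i$ and the $e_d(\xx)$ with $d > n-k$. Sending $\xx^{(i)}$ to the Chern roots of $V_i^*$ identifies $(\ZZ[\xx]/I_{\alpha,k})^{\symm_\alpha}$ with $H^\bullet(X_{\alpha,k};\ZZ)$.
\end{theorem}

For $n = k$ this is Borel's presentation for partial flag varieties. For $\alpha = (1^n)$ it is due to Pawlowski and Rhoades \cite{PR}, and the ring is the generalized coinvariant ring of Haglund, Rhoades, and Shimozono \cite{HRS}. More is known in the case of lines. Rhoades and Wilson \cite{RW} added the condition that an initial set of lines be independent. Chou, Matsumura, and Rhoades \cite{CMR} computed the equivariant cohomology of tuples of lines whose span has a fixed dimension, and Zeng \cite{Zeng} computed the Chow and Grothendieck rings of $X_{(1^n),k}$. All of these results concern $GL_k$. The paper \cite{Rhoades} ends by asking for a version in arbitrary Lie type.

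Subspaces span $\CC^k$ when no hyperplane contains all of them, and this formulation makes sense in any Tits building. Let $G$ be a connected complex reductive group with maximal torus and Borel subgroup $T \subseteq B$, Weyl group $W$, and simple roots $\Pi$. For $J \subseteq \Pi$, let $P_J \supseteq B$ be the parabolic subgroup whose Levi factor has simple roots $J$. Points of $G/P_J$ are the parabolic subgroups {\em of type $J$}. Two parabolic subgroups are {\em incident} if they contain a common Borel subgroup.

\begin{defn}
\label{space-definition}
Let $\bA = (A_1,\dots,A_r)$ be a sequence of subsets of $\Pi$, and put $M := G/P_{A_1} \times \cdots \times G/P_{A_r}$. A {\em constraint} is a pair $(S,J)$ with $S \subseteq [r]$ and $J \subseteq \Pi$. It determines the closed subvariety
\[
Z_{S,J} := \{ (Q_1,\dots,Q_r) \in M \,:\, \text{some $P \in G/P_J$ is incident to $Q_i$ for all $i \in S$} \}.
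\]
For a set $\DDD$ of constraints, we define
\[
X_{\bA,\DDD} := M - \bigcup_{(S,J) \in \DDD} Z_{S,J}.
\]
The {\em support} of $\DDD$ is the family of sets $S$ that occur in $\DDD$.
\end{defn}

The following spaces have this form.
\begin{itemize}
\item For $G = GL_k$, two proper nonzero subspaces are incident when one contains the other. Constraints therefore express lower bounds on $\dim \sum_{i \in S} V_i$ and upper bounds on $\dim \bigcap_{i \in S} V_i$, in any combination. The spaces $X_{\alpha,k}$ use at most one constraint.
\item Lagrangian subspaces span a symplectic space $\CC^{2m}$ exactly when they contain no common line. So spanning Lagrangian configurations are given by one constraint for $Sp_{2m}$.
\item In type $E_6$, one constraint gives the tuples of points of the complexified Cayley plane that do not lie on a common octonionic line.
\item If all the $A_i$ and all the types in $\DDD$ equal $J$, then $Z_{S,J}$ is a diagonal. We obtain the hypergraph configuration spaces \cite{AES, Petersen} of $G/P_J$.
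\end{itemize}

Let $\FFF$ be a family of subsets of $[r]$. A {\em special cycle} in $\FFF$ consists of $m \geq 3$ distinct elements $i_1,\dots,i_m$ and sets $S_1,\dots,S_m \in \FFF$ such that
\[
S_t \cap \{i_1,\dots,i_m\} = \{i_t, i_{t+1}\} \qquad (t \in \ZZ/m\ZZ).
\]
The family is {\em totally balanced} (or {\em $\beta$-acyclic}) if it has no special cycle. Examples include a single set, any family whose members are pairwise nested or disjoint, and any family of intervals.

Our relations are written in terms of Schubert classes. Let $W^J$ be the set of shortest representatives for $W/W_J$. For $w \in W^J$, let $\sigma_w \in H^\bullet(G/P_J;\ZZ)$ be the class of the Schubert variety $\Omega_w := \overline{BwP_J}/P_J$. Let $\{\epsilon^w\}$ be the Poincar\'e dual basis. Write $\sigma^{(i)}_w$ for the Schubert class pulled back from the $i^{th}$ factor of $M$, and set $\sigma^{(i)}_w := 0$ if $w \notin W^{A_i}$. Let $z_{J,A}$ be the longest element of $W_J \cap W^A$. For a constraint $(S,J)$ and $w \in W^J$, put
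\begin{equation}
\label{gamma-definition}
\gamma_{S,J,w} := \sum_{(v_i) \in (W^J)^S} \left( \int_{G/P_J} \sigma_w \prod_{i \in S} \epsilon^{v_i} \right) \prod_{i \in S} \sigma^{(i)}_{v_i z_{J,A_i}} \in H^\bullet(M;\ZZ).
\end{equation}
The coefficients here are Schubert structure constants of $G/P_J$. Define
\[
R_{\bA,\DDD} := H^\bullet(M;\ZZ)/I_\DDD, \qquad I_\DDD := \langle \gamma_{S,J,w} \,:\, (S,J) \in \DDD, \ w \in W^J \rangle.
\]

\begin{theorem}
\label{main-theorem}
Let $G$ be any connected complex reductive group, and let $X = X_{\bA,\DDD}$.
\begin{enumerate}
\item For every $\DDD$, restriction from $M$ induces an isomorphism of $R_{\bA,\DDD}$ with the Chow ring $CH^\bullet(X)$, and an embedding of $\QQ \otimes R_{\bA,\DDD}$ in $H^\bullet(X;\QQ)$.
\item If the support of $\DDD$ is totally balanced, then $X$ has an affine paving and
\[
H^\bullet(X;\ZZ) = R_{\bA,\DDD}.
\]
This ring is a free $\ZZ$-module. Its rank is the number of tuples of cosets $(w_1W_{A_1},\dots,w_rW_{A_r})$ such that, for each $(S,J) \in \DDD$, no coset $wW_J$ meets all the $w_iW_{A_i}$ with $i \in S$.
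\end{enumerate}
\end{theorem}

In case (2) we also give an explicit basis (Theorem~\ref{basis-theorem}), the equivariant cohomology (Corollary~\ref{equivariant-corollary}), and a description by orbit harmonics (Corollary~\ref{harmonics-corollary}).

For sums of subspaces the relations become Schur polynomials. Let $\alpha \in [k]^r$. For $S \subseteq [r]$, let $\xx^S$ be the union of the batches $\xx^{(i)}$ with $i \in S$, and let $n_S$ be its size. Given a family $\FFF$ of nonempty subsets of $[r]$ and a function $f$ on $\FFF$ with $1 \leq f(S) \leq \min(k,n_S)$, put
\[
X_{\alpha,k,f} := \Big\{ (V_1,\dots,V_r) \in Gr(\alpha,k) \,:\, \dim \sum_{i \in S} V_i \geq f(S) \text{ for all } S \in \FFF \Big\}.
\]

\begin{theorem}
\label{type-a-theorem}
Let $R_{\alpha,k,f}$ be the quotient of $\ZZ[\xx]^{\symm_\alpha}$ by the ideal generated by
\begin{itemize}
\item the $h_d(\xx^{(i)})$ with $1 \leq i \leq r$ and $d > k-\alpha_i$, and
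\item the $s_\mu(\xx^S)$, where $S \in \FFF$ and the first $n_S - f(S) + 1$ parts of $\mu$ all equal $k - f(S) + 1$.
\end{itemize}
The rings $CH^\bullet(X_{\alpha,k,f})$ and $K_0(X_{\alpha,k,f})$ are both isomorphic to $R_{\alpha,k,f}$. If $\FFF$ is totally balanced, then $H^\bullet(X_{\alpha,k,f};\ZZ) = R_{\alpha,k,f}$, with $\xx^{(i)}$ representing the Chern roots of $V_i^*$.
\end{theorem}

Theorem~\ref{rhoades-theorem} is the case $\FFF = \{[r]\}$, $f([r]) = k$. Another special case is \cite[Conj.~6.2]{Rhoades}; see Corollary~\ref{y-corollary}. Our last theorem shows that the hypothesis on the support cannot be weakened, for any nonabelian group or for any dimension vector.

\begin{theorem}
\label{sharp-theorem}
Let $\FFF$ be a family of nonempty subsets of $[r]$ that is not totally balanced.
\begin{enumerate}
\item For every nonabelian $G$, there are $\bA$ and $\DDD$, with support contained in $\FFF$, such that $H^\bullet(M;\QQ) \to H^\bullet(X_{\bA,\DDD};\QQ)$ is not surjective.
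\item For every sequence $\alpha$ of $r$ positive integers with sum $n$ and every $k \geq n-1$, there is a function $f$ on $\FFF$ such that $H^\bullet(Gr(\alpha,k);\QQ) \to H^\bullet(X_{\alpha,k,f};\QQ)$ is not surjective.
\end{enumerate}
These spaces have no affine paving.
\end{theorem}

The proofs use the Lie algebra generated by the nilradicals of the $Q_i$, $i \in S$, as a substitute for the subspace $\sum_{i \in S} V_i$. Iterating the projection of Tits \cite{Tits} shows that any chain of these Lie algebras is normalized by a single Borel subgroup. Total balance lets us add the factors of $M$ one at a time so that only a chain matters at each step. We then cut the new factor into Schubert cells for a Borel subgroup that moves with the earlier factors. For a single spanning condition in type A, this idea underlies the pavings of \cite{PR} and \cite{Rhoades}. The relations are found by pushing forward from smooth varieties lying over the $Z_{S,J}$, as in Pragacz's work \cite{Pragacz} on polynomials supported on degeneracy loci. The Schur polynomials attached to one set $S$ in Theorem~\ref{type-a-theorem} are of the kind found there. We do not use Theorem~\ref{rhoades-theorem}, or the Demazure character identity on which its proof rests.

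Here is the plan of the paper. {\bf Section~\ref{Background}} collects the results that we quote. {\bf Section~\ref{Span}} analyzes the Lie algebras generated by nilradicals. {\bf Section~\ref{Quotient}} identifies $R_{\bA,\DDD}$ with the Chow ring, and {\bf Section~\ref{Paving}} constructs the paving. {\bf Section~\ref{Cohomology}} proves the three theorems above, and {\bf Section~\ref{Open}} poses two problems.

\section{Background}
\label{Background}

\subsection{Combinatorics}
Say that a family $\FFF$ of subsets of $[r]$ is {\em in nest order} if, for each $j \in [r]$, the sets $S \cap [j]$ with $j \in S \in \FFF$ form a chain under inclusion.

\begin{theorem}[Brouwer--Kolen \cite{BK}; see also \cite{Brault, HKS}]
\label{nest-theorem}
Every totally balanced family can be put in nest order by renumbering $[r]$.
\end{theorem}

The {\em support} $\mathrm{supp}(w)$ of $w \in W$ is the smallest $J \subseteq \Pi$ with $w \in W_J$. A double coset $W_E w W_A$ has a unique shortest element $v$, and $v$ lies below every other element of the double coset in Bruhat order. Hence
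\begin{equation}
\label{double-coset}
w \in W_E W_J W_A \iff \mathrm{supp}(v) \subseteq J.
\end{equation}

\subsection{Parabolic subgroups}
Write $\fg$ and $\fb$ for the Lie algebras of $G$ and $B$, and $\fg_a$ for the root spaces. Let $\fp_J = \fl_J \oplus \fn_J$ be the Levi decomposition of the Lie algebra of $P_J$. For a parabolic subgroup $P$, let $U_P$ be its unipotent radical, with Lie algebra $\fn(P)$.

If $P$ and $Q$ are parabolic, then $(P \cap Q)U_P$ is a parabolic subgroup with unipotent radical $(P \cap U_Q)U_P$. See \cite[Prop.~4.4]{BT}; this can also be read off from the roots of a maximal torus of $G$ in $P \cap Q$. It follows that
\begin{equation}
\label{incidence}
P \text{ is incident to } Q \iff \fn(Q) \subseteq \mathrm{Lie}(P).
\end{equation}
Indeed, every Borel subgroup of $Q$ contains $U_Q$. Conversely, if $U_Q \subseteq P$, then $P \cap Q = (Q \cap P)U_Q$ is parabolic. In terms of cosets, $gP_J$ is incident to $g'P_A$ exactly when $g^{-1}g' \in P_JP_A$. We also use the Bruhat decomposition in the form $P_E w P_A = BW_E w W_A B$.

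The bundle $G \to G/P$ is Zariski locally trivial. A theorem of Raghunathan \cite{Raghunathan} (see also \cite[\S 3.3]{AHW}) says that a Zariski locally trivial principal bundle on a complex affine space, with connected reductive structure group, is trivial.

\begin{lemma}
\label{lifting}
If $P$ is parabolic, then every morphism $\mathbb{A}^N \to G/P$ lifts to $G$.
\end{lemma}

\begin{proof}
Pull back $G \to G/P$ to a principal $P$-bundle on $\mathbb{A}^N$. The associated $P/U_P$-bundle is trivial by Raghunathan's theorem, so the structure group reduces to $U_P$. A principal bundle for a unipotent group over an affine variety is trivial.
\end{proof}

\subsection{Cohomology}
Our reference is \cite{Fulton}. Varieties are reduced, and cohomology has integer coefficients unless we say otherwise. An {\em affine paving} of a variety is a partition into affine spaces, ordered so that every initial union is closed. For a variety with an affine paving, the cycle map from the Chow group to Borel--Moore homology is an isomorphism, and the cell closures give a basis of both \cite[Ex.~1.9.1 and 19.1.11]{Fulton}. If the variety is smooth, its Chow ring is therefore its cohomology ring.

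A proper morphism $Y' \to Y$ is an {\em envelope} if each irreducible closed subvariety of $Y$ is the birational image of a subvariety of $Y'$. Pushforward along an envelope is surjective on Chow groups and on Grothendieck groups of coherent sheaves \cite[Lem.~18.3]{Fulton}.

Finally, let $Z$ be closed in a smooth projective variety $M$, and let $\tZ \to Z$ be surjective with $\tZ$ smooth and projective. By a theorem of Deligne \cite[Prop.~8.2.7]{Deligne}, the groups $H_\bullet(\tZ;\QQ)$ and $H_\bullet(Z;\QQ)$ have the same image in $H_\bullet(M;\QQ)$.

\section{Span types}
\label{Span}

For $Q = (Q_1,\dots,Q_r) \in M$ and $S \subseteq [r]$, let $\fh_S(Q)$ be the Lie subalgebra of $\fg$ generated by the $\fn(Q_i)$ with $i \in S$. By \eqref{incidence}, the parabolic subgroups of type $J$ incident to all of these $Q_i$ form the closed set
\[
N_{S,J}(Q) := \{ P \in G/P_J \,:\, \fh_S(Q) \subseteq \mathrm{Lie}(P) \}.
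\]

\begin{lemma}
\label{common-borel}
Let $Q \in M$ and $S_1 \subseteq \cdots \subseteq S_p \subseteq [r]$. Some Borel subgroup normalizes all of $\fh_{S_1}(Q),\dots,\fh_{S_p}(Q)$.
\end{lemma}

\begin{proof}
After renumbering, each $S_t$ is an initial segment of $[r]$. Put $\fh_j := \fh_{[j]}(Q)$. Define a decreasing sequence of parabolic subgroups by
\[
R_0 := G, \qquad R_j := (R_{j-1} \cap Q_j)\, U_{R_{j-1}}.
\]
We claim that $\fn(R_j) \subseteq \fh_j$ and that $R_j$ normalizes $\fh_j$. This is clear for $j = 0$. If it holds for $j-1$, then $\fn(R_j) \subseteq \fn(R_{j-1}) + \fn(Q_j) \subseteq \fh_j$. The group $R_{j-1} \cap Q_j$ normalizes $\fh_{j-1}$ and $\fn(Q_j)$, and hence $\fh_j$. The connected group $U_{R_{j-1}}$ normalizes $\fh_j$ because its Lie algebra lies in $\fh_j$. This proves the claim. Any Borel subgroup of $R_r$ now has the required property.
\end{proof}

We can say exactly which Lie algebras occur. For $E \subseteq \Pi$ and $S \subseteq [r]$, put
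\[
E^S := E \sqcup \{ b \in \Pi \,:\, b \text{ is orthogonal to $E$ and } b \in A_i \text{ for all } i \in S \}
\]
and
\[
\fh(E,S) := \fn_{E^S} \oplus [\fl_E,\fl_E].
\]
Since $E$ is orthogonal to $E^S - E$, this is an ideal of $\fp_{E^S}$, and it equals $\fn_{E^S - E} + [\fl_E,\fl_E]$.

\begin{proposition}
\label{span-type}
For $Q \in M$ and $S \subseteq [r]$, there is a unique set $\kappa_S(Q) \subseteq \Pi$ such that, for all $J \subseteq \Pi$,
\begin{equation}
\label{kappa-property}
Q \in Z_{S,J} \iff \kappa_S(Q) \subseteq J.
\end{equation}
Suppose that $B$ normalizes $\fh_S(Q)$, and let $E = \kappa_S(Q)$. Then $\fh_S(Q) = \fh(E,S)$, and
\begin{equation}
\label{neighbors}
N_{S,J}(Q) = P_{E^S}P_J/P_J \qquad \text{for all } J \supseteq E.
\end{equation}
\end{proposition}

We call $\kappa_S(Q)$ the {\em span type}. By \eqref{kappa-property} it is $G$-invariant and its level sets are locally closed.

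\begin{proof}
The sets $Z_{S,J}$ are $G$-stable, so by Lemma~\ref{common-borel} we may assume throughout that $B$ normalizes $\fh := \fh_S(Q)$. Then $\fh + \fb$ is a subalgebra containing $\fb$, so it equals $\fp_E$ for some $E$. The projective variety $N_{S,J}(Q)$ is $B$-stable. By Borel's fixed point theorem, it is nonempty exactly when it contains $P_J$, that is, when $E \subseteq J$. This proves \eqref{kappa-property} with $\kappa_S(Q) = E$. Uniqueness is clear.

The algebra $\fh$ is an ideal of $\fp_E$, so it is $P_E$-stable. Let $a \in E$. Since $\fh$ is $T$-stable and $\fh + \fb = \fp_E$, it contains $\fg_{-a}$. It therefore contains the coroot $a^\vee \in [\fg_a,\fg_{-a}]$. It then contains $\fg_b = [a^\vee,\fg_b]$ for every simple root $b$ not orthogonal to $a$, including $b = a$. In particular $[\fl_E,\fl_E] \subseteq \fh$.

For $i \in S$ the group $Q_i$ is incident to $P_E$, so it is conjugate to $P_{A_i}$ under $P_E$. Hence $\fn_{A_i} \subseteq \fh$, and $\fg_b \subseteq \fh$ for $b \in \Pi - A_i$. Put $E' := E^S - E$. We have shown that $\fg_b \subseteq \fh$ for every $b \in \Pi - E'$. These root spaces generate $\fn_{E'}$ as an ideal of $\fb$, so $\fh \supseteq \fh(E,S)$.

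Conversely, $\fh(E,S)$ is a $P_E$-stable subalgebra that contains $\fn_{E'} \supseteq \fn_{A_i}$ for $i \in S$. It therefore contains each $\fn(Q_i)$ with $i \in S$, and so $\fh = \fh(E,S)$.

Finally let $J \supseteq E$. The set $N_{S,J}(Q)$ contains $P_J$ and is stable under $P_{E^S}$, which normalizes $\fh$. Each of its points is incident to $P_{E^S}$, because $\fn_{E^S} \subseteq \fh$. These two facts give \eqref{neighbors}.
\end{proof}

The next lemma describes how the span type changes when one parabolic subgroup is added.

\begin{lemma}
\label{transition}
Suppose that $B$ normalizes $\fh_S(Q)$, and let $E = \kappa_S(Q)$. Let $j \notin S$, and suppose that $Q_j \in BwP_{A_j}/P_{A_j}$. If $v$ is the shortest element of $W_{E^S}\, w\, W_{A_j}$, then
\[
\kappa_{S \cup \{j\}}(Q) = E \cup \mathrm{supp}(v).
\]
\end{lemma}

\begin{proof}
We have $Q \in Z_{S \cup \{j\},J}$ exactly when some point of $N_{S,J}(Q)$ is incident to $Q_j$. By Proposition~\ref{span-type}, this means that $E \subseteq J$ and
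\[
BwB \subseteq P_{E^S}P_JP_{A_j} = BW_{E^S}W_JW_{A_j}B.
\]
By \eqref{double-coset}, these two conditions say that $E \cup \mathrm{supp}(v) \subseteq J$.
\end{proof}

We also need the Borel subgroup of Lemma~\ref{common-borel} to vary algebraically.

\begin{lemma}
\label{families}
Let $S_1 \subseteq \cdots \subseteq S_p \subseteq [r]$, and let $C \subseteq M$ be a locally closed subvariety on which each $\kappa_{S_t}$ is constant. Zariski locally on $C$, there is a morphism $g$ to $G$ such that $B$ normalizes $\fh_{S_t}(g(c)^{-1} \cdot c)$ for all $c$ and $t$. If $C$ is isomorphic to an affine space, then $g$ may be defined on all of $C$.
\end{lemma}

\begin{proof}
Let $E_t$ be the value of $\kappa_{S_t}$ on $C$. By Lemma~\ref{common-borel} and Proposition~\ref{span-type}, for each $c \in C$ the tuple $(\fh_{S_t}(c))_t$ lies in the $G$-orbit of $(\fh(E_t,S_t))_t$ in a product of Grassmannians of $\fg$. This orbit is $G/P$ for some $P \supseteq B$.

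The spaces $\fn(Q_i)$ form vector subbundles of $M \times \fg$. Iterated brackets of length at most $\dim \fg$ define a map of vector bundles whose image at $c$ is $\fh_{S_t}(c)$. This map has constant rank on $C$, so $c \mapsto (\fh_{S_t}(c))_t$ is a morphism $C \to G/P$. Take $g$ to be a local lift to $G$, or the global lift given by Lemma~\ref{lifting}.
\end{proof}

\section{Quotient rings}
\label{Quotient}

In this section $\DDD$ is arbitrary. For a constraint $(S,J)$, let
\[
\tZ_{S,J} := \{ (P,Q) \in G/P_J \times M \,:\, P \text{ is incident to $Q_i$ for all } i \in S \},
\]
and let $p: G/P_J \times M \to M$ be the projection. The variety $\tZ_{S,J}$ is a $G$-homogeneous bundle over $G/P_J$ with fiber
\begin{equation}
\label{fiber}
\prod_{i \in S} P_JP_{A_i}/P_{A_i} \times \prod_{i \notin S} G/P_{A_i}.
\end{equation}
This fiber is a product of smooth Schubert varieties, and the bundle is trivial over each Schubert cell of the base. So $\tZ_{S,J}$ is smooth and projective, and it has an affine paving.

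\begin{lemma}
\label{class-lemma}
In $H^\bullet(G/P_J) \otimes H^\bullet(M)$ we have $[\tZ_{S,J}] = \sum_{w \in W^J} \epsilon^w \otimes \gamma_{S,J,w}$.
\end{lemma}

\begin{proof}
First let $S = \{i\}$ and $A = A_i$. The incident pairs in $G/P_J \times G/P_A$ form a copy of $G/P_{J \cap A}$. The coefficient of $\epsilon^v$ in its class is obtained by pulling $\sigma_v$ back to $G/P_{J \cap A}$ and pushing forward to $G/P_A$. The preimage of $\Omega_v$ is the Schubert variety of $G/P_{J \cap A}$ indexed by $vz_{J,A}$. If $vz_{J,A} \in W^A$, this maps birationally onto the Schubert variety of $G/P_A$ with the same index. Otherwise its image has smaller dimension. Thus
\[
[\tZ_{\{i\},J}] = \sum_{v \in W^J} \epsilon^v \otimes \sigma^{(i)}_{vz_{J,A_i}}.
\]
By \eqref{fiber}, the variety $\tZ_{S,J}$ is the transverse intersection of the $\tZ_{\{i\},J}$ with $i \in S$. Multiplying their classes gives \eqref{gamma-definition}.
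\end{proof}

\begin{lemma}
\label{two-surjections}
The map $p: \tZ_{S,J} \to Z_{S,J}$ is an envelope. Restriction from $G/P_J \times M$ to $\tZ_{S,J}$ is surjective on Chow rings and on $K_0$.
\end{lemma}

\begin{proof}
An irreducible subvariety of $Z_{S,J}$ has a dense open subset $C$ on which $\kappa_S$ is constant, with value contained in $J$. After shrinking $C$, take $g: C \to G$ as in Lemma~\ref{families}. By \eqref{neighbors}, the map $c \mapsto (g(c)P_J, c)$ is a section of $\tZ_{S,J} \to Z_{S,J}$ over $C$. The closure of its image is the required subvariety.

The fiber \eqref{fiber} is a closed union of Schubert cells of $M$, so $H^\bullet(M)$ surjects onto its cohomology. By the Leray--Hirsch theorem, $H^\bullet(G/P_J \times M)$ surjects onto $H^\bullet(\tZ_{S,J})$. Both varieties have affine pavings, so the same holds for Chow rings. For a smooth projective variety, the Chow ring surjects onto the associated graded ring of $K_0$ for the filtration by codimension of support, compatibly with pullbacks. This gives the statement for $K_0$.
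\end{proof}

\begin{proposition}
\label{chow-proposition}
Let $X = X_{\bA,\DDD}$. Then $CH^\bullet(X) = R_{\bA,\DDD}$, and the kernel of $H^\bullet(M;\QQ) \to H^\bullet(X;\QQ)$ is $\QQ \otimes I_\DDD$. The ring $K_0(X)$ is the quotient of $K_0(M)$ by the ideal generated by the classes $p_*([\mathcal{O}_{\tZ_{S,J}}] \cdot \eta)$ with $(S,J) \in \DDD$ and $\eta \in K_0(G/P_J)$.
\end{proposition}

\begin{proof}
Every irreducible subvariety of $M - X$ lies in one of the $Z_{S,J}$ with $(S,J) \in \DDD$. By the localization sequence, $CH^\bullet(X)$ is the quotient of $CH^\bullet(M) = H^\bullet(M)$ by the sum of the images of the groups $CH_\bullet(Z_{S,J})$. By Lemma~\ref{two-surjections} and the projection formula, the image of $CH_\bullet(Z_{S,J})$ is
\[
\{ p_*([\tZ_{S,J}] \cdot \eta) \,:\, \eta \in H^\bullet(G/P_J) \otimes H^\bullet(M) \}.
\]
This is the ideal generated by the classes $p_*([\tZ_{S,J}] \cdot \sigma_w)$, which equal $\gamma_{S,J,w}$ by Lemma~\ref{class-lemma}. The same argument applies to $K_0$, since $K_0(G/P_J \times M) = K_0(G/P_J) \otimes K_0(M)$.

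The kernel of $H^\bullet(M;\QQ) \to H^\bullet(X;\QQ)$ is Poincar\'e dual to the image of $H_\bullet(M-X;\QQ)$. By Deligne's theorem, this is the sum of the images of the $H_\bullet(\tZ_{S,J};\QQ)$, which we have just computed.
\end{proof}

\section{Moving Borel subgroups}
\label{Paving}

For $0 \leq j \leq r$, let $M_j$ be the product of the first $j$ factors of $M$. The results of Section~\ref{Span} apply to each $M_j$. Let $\WWW_j := W^{A_1} \times \cdots \times W^{A_j}$. For a word $u = (u_1,\dots,u_j) \in \WWW_j$, put
\[
\ell(u) := \sum_i \ell(u_i), \qquad \sigma_u := \prod_i \sigma^{(i)}_{u_i} \in H^\bullet(M_j).
\]
Choose a total order refining length on each $W^{A_i}$, and order $\WWW_j$ lexicographically. The following recursion is modeled on Lemma~\ref{transition}.

\begin{defn}
\label{nu-definition}
For a word $u$ and a set $S$ of its positions, define $\nu_S(u) \subseteq \Pi$ as follows. Put $\nu_\varnothing(u) := \varnothing$. If $j$ exceeds every element of $S$ and $E = \nu_S(u)$, put
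\[
\nu_{S \cup \{j\}}(u) := E \cup \mathrm{supp}(v), \qquad \text{where $v$ is the shortest element of } W_{E^S}\, u_j\, W_{A_j}.
\]
A word $u \in \WWW_r$ is {\em $\DDD$-standard} if $\nu_S(u) \not\subseteq J$ for all $(S,J) \in \DDD$.
\end{defn}

\begin{example}
Let $G = GL_k$ and $M = (\PP^{k-1})^r$, so that the classes $\sigma_u$ are the monomials $x_1^{b_1} \cdots x_r^{b_r}$ with all $b_i < k$. Given a nonempty set $S$, start with $d = 0$ and read the exponents $b_i$, $i \in S$, from left to right. Increase $d$ by one whenever $b_i < k-d$. Then $\nu_S(u)$ consists of the first $d-1$ simple roots, where $d$ is the final value. For $S = [r]$, the monomials with final value $k$ are those whose exponent sequence lies below a shuffle of $(k-1,\dots,1,0)$ and $(k-1,\dots,k-1)$. Up to reversing the variables, they form the monomial basis found in \cite{HRS}.
\end{example}

\begin{theorem}
\label{paving-theorem}
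Let $\FFF$ be in nest order. For $0 \leq j \leq r$, there are subvarieties $C_u \subseteq M_j$, indexed by $u \in \WWW_j$, with the following properties.
\begin{enumerate}
\item In lexicographic order the $C_u$ form an affine paving of $M_j$, and $\dim C_u = \ell(u)$.
\item For each $S \in \FFF$, the function $\kappa_{S \cap [j]}$ has the constant value $\nu_{S \cap [j]}(u)$ on $C_u$.
\item The class $[\overline{C_u}] - \sigma_u$ is an integer combination of the $\sigma_{u'}$ with $u' < u$.
\end{enumerate}
\end{theorem}

\begin{proof}
We induct on $j$, starting from the point $M_0$. Suppose that the cells of $M_{j-1}$ have been constructed. Write $Y := G/P_{A_j}$, so that $M_j = M_{j-1} \times Y$, and fix $u \in \WWW_{j-1}$.

The sets $S \cap [j-1]$ with $j \in S \in \FFF$ form a chain, and their span types are constant on the affine space $C_u$. Lemma~\ref{families} gives a morphism $g: C_u \to G$ such that $B$ normalizes $\fh_{S \cap [j-1]}(g(c)^{-1} \cdot c)$ for all such $S$ and all $c \in C_u$. (If there are no such $S$, take $g = 1$.) Let $\Phi$ be the automorphism of $C_u \times Y$ given by $\Phi(c,y) := (c, g(c) \cdot y)$. For $w \in W^{A_j}$, define
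\[
C_{(u,w)} := \Phi\big( C_u \times BwP_{A_j}/P_{A_j} \big).
\]
Let $F \subseteq M_{j-1}$ be the union of the cells $C_{u'}$ with $u' < u$. Both $F$ and $F \cup C_u$ are closed.

(1) The $C_{(u,w)}$ are affine spaces of dimension $\ell(u) + \ell(w)$, and they pave $C_u \times Y$. The union of the cells up to $C_{(u,w)}$ is the union of $F \times Y$ with a closed subset of $C_u \times Y$. It is therefore closed in $(F \cup C_u) \times Y$, and hence in $M_j$.

(2) If $j \notin S$, the claim is inherited from $C_u$. If $j \in S$ and $(c,y) \in C_{(u,w)}$, apply Lemma~\ref{transition} to the set $S \cap [j-1]$ and the point $g(c)^{-1} \cdot (c,y)$. The last coordinate of this point lies in $BwP_{A_j}/P_{A_j}$, so the resulting span type is $\nu_{S \cap [j]}(u,w)$. Span types are $G$-invariant, so the claim follows.

(3) Since $C_u$ is contractible and $G$ is connected, $\Phi$ is homotopic to the identity. So $\Phi(C_u \times \Omega_w)$ and $C_u \times \Omega_w$ have the same class in $C_u \times Y$. By the localization sequence for $F \times Y \subseteq (F \cup C_u) \times Y$, the difference
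\[
[\overline{C_{(u,w)}}] - [\overline{C_u} \times \Omega_w]
\]
comes from $F \times Y$. It is thus an integer combination of classes $[\overline{C_{u'}} \times \Omega_{w'}]$ with $u' < u$. Expanding $[\overline{C_u}]$ and the $[\overline{C_{u'}}]$ by the inductive hypothesis proves (3).
\end{proof}

\section{Cohomology presentation}
\label{Cohomology}

\subsection{Arbitrary Lie type}

\begin{theorem}
\label{basis-theorem}
Suppose that the support of $\DDD$ is in nest order. Then $X = X_{\bA,\DDD}$ has an affine paving with one cell of dimension $\ell(u)$ for each $\DDD$-standard word $u$. The classes $\sigma_u$ of the $\DDD$-standard words restrict to a $\ZZ$-basis of $H^\bullet(X)$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{paving-theorem} to the support of $\DDD$. By part (2) and \eqref{kappa-property}, the cell $C_u \subseteq M$ lies in $X$ if $u$ is standard, and in the closed set $M - X$ otherwise. So the standard cells pave $X$. Restriction $H^\bullet(M) \to H^\bullet(X)$ sends the classes $[\overline{C_u}]$ of the standard words to a basis, and kills the others. By part (3), the $\sigma_u$ for standard $u$ together with the $[\overline{C_u}]$ for nonstandard $u$ form a basis of $H^\bullet(M)$. The result follows.
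\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Part (1) is contained in Proposition~\ref{chow-proposition}. For part (2), use Theorem~\ref{nest-theorem} to put the support in nest order. The smooth variety $X$ then has an affine paving by Theorem~\ref{basis-theorem}. So $H^\bullet(X) = CH^\bullet(X) = R_{\bA,\DDD}$, and this group is free.

Its rank is the Euler characteristic of $X$, which equals the number of $T$-fixed points. The fixed points of $M$ are the tuples $Q = (w_iP_{A_i})_i$ with $w_i \in W$. For such a point, $N_{S,J}(Q)$ is projective and $T$-stable, so it is nonempty exactly when it contains some $wP_J$ with $w \in W$. Finally, $wP_J$ is incident to $w_iP_{A_i}$ exactly when $wW_J$ meets $w_iW_{A_i}$.
\end{proof}

\begin{example}
Let $M$ be the product of $r$ copies of the Lagrangian Grassmannian of $\CC^{2m}$, and let $X$ be the space of spanning tuples $(V_1,\dots,V_r)$. Here $G/P_J = \PP^{2m-1}$. The variety $\tZ_{[r],J}$ is the transverse zero locus of the natural map $\mathcal{O}(-1) \to \bigoplus_i \CC^{2m}/V_i \cong \bigoplus_i V_i^*$. Expanding the top Chern class and using Lemma~\ref{class-lemma}, we get
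\[
H^\bullet(X) = H^\bullet(M)/\langle c_d(V_1^* \oplus \cdots \oplus V_r^*) \,:\, d > rm - 2m \rangle.
\]
\end{example}

\begin{corollary}
\label{equivariant-corollary}
Suppose that $\DDD$ has totally balanced support, and let $X = X_{\bA,\DDD}$. Then $H_T^\bullet(X)$ is free over $H_T^\bullet(\mathrm{pt})$. It is the quotient of $H_T^\bullet(M)$ by the ideal generated by the equivariant classes $p_*([\tZ_{S,J}] \cdot [\Omega_w])$ with $(S,J) \in \DDD$ and $w \in W^J$.
\end{corollary}

\begin{proof}
By the Leray--Hirsch theorem, $H_T^\bullet(M) \to H_T^\bullet(X)$ is a surjection of free graded $H^\bullet_T(\mathrm{pt})$-modules. It reduces to $H^\bullet(M) \to H^\bullet(X)$ modulo $H_T^{>0}(\mathrm{pt})$. The surjection splits, so its kernel reduces to $I_\DDD$. By the graded Nakayama lemma, the kernel is generated by any of its homogeneous elements that lift generators of $I_\DDD$. The stated classes are supported on $M - X$ and lift the $\gamma_{S,J,w}$.
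\end{proof}

For $X_{\alpha,k}$ with $k \leq n$, let $t_1,\dots,t_k$ be the weights of $(\CC^k)^*$. By the Whitney sum formula, the coefficients of $z^d$, $d > n-k$, in $\prod_j (1+x_jz)/\prod_a (1+t_az)$ vanish on $X_{\alpha,k}$. They lift the $e_d(\xx)$, so the proof shows that they generate the kernel. For lines this recovers the presentation of $H^\bullet_T(X_{(1^n),k})$ in \cite{CMR}.

The orbit harmonics description in \cite{Rhoades} also holds in all types. The argument from equivariant cohomology is a familiar one; compare \cite{Carrell, CMR}. Let $\ft$ be the rational span of the cocharacters of $T$, let $\xi \in \ft$ be regular, and put $W_\bA := \prod_i W_{A_i}$. Consider the finite set
\[
\ZZZ := \{ (w_1^{-1}\xi,\dots,w_r^{-1}\xi) \,:\, w_i \in W, \ (w_1P_{A_1},\dots,w_rP_{A_r}) \in X_{\bA,\DDD} \} \subseteq \ft^r.
\]
Let $\TT(\ZZZ) \subseteq \QQ[\ft^r]$ be generated by the top degree components of the polynomials that vanish on $\ZZZ$.

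\begin{corollary}
\label{harmonics-corollary}
If $\DDD$ has totally balanced support, then $H^\bullet(X_{\bA,\DDD};\QQ) = (\QQ[\ft^r]/\TT(\ZZZ))^{W_\bA}$.
\end{corollary}

\begin{proof}
Write $X = X_{\bA,\DDD}$ and $\Lambda := \QQ[\ft^r]^{W_\bA}$. Borel's presentation of $H^\bullet_T(M;\QQ)$ gives a surjection $\Lambda \otimes \QQ[\ft] \to H_T^\bullet(X;\QQ)$. A polynomial $F(x;t)$ restricts to $F(w_1^{-1}t,\dots,w_r^{-1}t;t)$ at the fixed point $(w_iP_{A_i})_i$.

Suppose that a nonzero homogeneous $F_0 \in \Lambda$ vanishes in $H^\bullet(X;\QQ)$. Then $F_0 = F(x;0)$ for a homogeneous $F$ that vanishes in $H_T^\bullet(X;\QQ)$. The polynomial $F(x;\xi)$ vanishes on $\ZZZ$ and has top component $F_0$. So $H^\bullet(X;\QQ)$ surjects onto $(\QQ[\ft^r]/\TT(\ZZZ))^{W_\bA}$. Both spaces have dimension $|X^T| = |\ZZZ/W_\bA|$.
\end{proof}

\subsection{Subspace configurations}

\begin{proof}[Proof of Theorem~\ref{type-a-theorem}]
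Let $M = Gr(\alpha,k)$. Its cohomology is the quotient of $\ZZ[\xx]^{\symm_\alpha}$ by the first family of relations. Fix $S \in \FFF$, and put $m := f(S)-1$ and $c := k-m$. Let $\mathcal{Q}$ be the tautological quotient bundle on $Gr(m,k)$, with Chern roots $\yy = (y_1,\dots,y_c)$. On $Gr(m,k) \times M$, the bundle $\bigoplus_{i \in S} V_i^* \otimes \mathcal{Q}$ has a natural section. It vanishes where the $m$-plane contains every $V_i$ with $i \in S$.

If $m \geq \alpha_i$ for all $i \in S$, then the bound attached to $S$ is the constraint $(S,J)$ with $G/P_J = Gr(m,k)$, and the section vanishes transversely along $\tZ_{S,J}$. Otherwise the bound is vacuous, the section has no zeros, and the top Chern class is zero. In either case, by Lemma~\ref{class-lemma}, the relations contributed by $S$ are the K\"unneth components of the top Chern class. By the dual Cauchy identity \cite[I.4, Ex.~5]{Macdonald}, this class is
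\begin{equation}
\label{cauchy}
\prod_{x_j \in \xx^S} \prod_{a=1}^c (x_j + y_a) = \sum_{\mu \subseteq (c^{n_S})} s_\mu(\xx^S)\, s_{(n_S - \mu'_c,\dots,n_S - \mu'_1)}(\yy).
\end{equation}
The $s_\lambda(\yy)$ with $\lambda \subseteq (m^c)$ form a basis of $H^\bullet(Gr(m,k))$, and the others vanish. So the components are the $s_\mu(\xx^S)$ with $\mu \subseteq (c^{n_S})$ and $\mu'_c \geq n_S - m$. These are the nonzero members of the second family of relations. The statements on Chow rings and cohomology now follow from Theorem~\ref{main-theorem}.

For $K_0$, formally split the $V_i$ into line bundles $L_j$ and $\mathcal{Q}$ into line bundles $L'_a$. Put $x_j := 1 - [L_j]$ and $y_a := [L'_a] - 1$. By the projective bundle theorem, the Grothendieck rings of the Grassmannians have the same presentations in these variables as their cohomology rings. The Koszul complex shows that the structure sheaf of the zero locus has class
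\[
\prod_{j,a} \big(1 - [L_j][L'_a]^{-1}\big) = [\det \mathcal{Q}]^{-n_S} \prod_{j,a} (x_j + y_a).
\]
The first factor on the right is a unit of $K_0(Gr(m,k))$, and the pairing $(\eta,\eta') \mapsto \chi(\eta\eta')$ on this ring is perfect. So the ideal of Proposition~\ref{chow-proposition} is again generated by the components of \eqref{cauchy}.
\end{proof}

When $\FFF = \{[r]\}$ and $f([r]) = k$, the Schur polynomials are the $e_d(\xx)$ with $d > n-k$. To recover Theorem~\ref{rhoades-theorem} as stated, recall that $\ZZ[\xx]$ is free over $\ZZ[\xx]^{\symm_\alpha}$ with a basis containing $1$. Hence $\ZZ[\xx]/I_{\alpha,k}$ is torsion free and contains $R_{\alpha,k,f}$ as a direct summand. By averaging, every invariant has a nonzero multiple in this summand, and so lies in it.

\begin{corollary}[{\cite[Conj.~6.2]{Rhoades}}]
\label{y-corollary}
Let $\alpha \in [k]^r$ have sum $n \geq k$. Let $Y_{\alpha,k}$ be the space of $n$-tuples of lines that span $\CC^k$ and are linearly independent within each batch. Then $H^\bullet(Y_{\alpha,k}) = \ZZ[\xx]/I_{\alpha,k}$, where $x_j$ is the first Chern class of the dual of the $j^{th}$ line.
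\end{corollary}

\begin{proof}
The batches and $[n]$ form a totally balanced family. By Theorem~\ref{type-a-theorem}, $H^\bullet(Y_{\alpha,k}) = \ZZ[\xx]/I$, where $I$ is generated by the $x_j^k$, the $s_\mu(\xx^{(i)})$ with $\mu_1 = k-\alpha_i+1$, and the $e_d(\xx)$ with $d > n-k$. These Schur polynomials lie in $I_{\alpha,k}$, by expansion of the Jacobi--Trudi determinant along its first row. For $x_j \in \xx^{(i)}$ we have
\[
x_j^k = \sum_{d=0}^{\alpha_i - 1} (-1)^d\, e_d(\xx^{(i)} \setminus \{x_j\})\, h_{k-d}(\xx^{(i)}) \in I_{\alpha,k}.
\]
So $I \subseteq I_{\alpha,k}$. Conversely, the direct sum of the $i^{th}$ batch of lines is a rank $\alpha_i$ subbundle of the trivial bundle $\CC^k$. The Whitney sum formula gives $h_d(\xx^{(i)}) \in I$ for $d > k-\alpha_i$.
\end{proof}

\subsection{Necessity of total balance}

\begin{lemma}
\label{cycle-lemma}
Let $G$ be nonabelian, let $m \geq 3$, and let $M = (G/B)^m$. Let $X \subseteq M$ consist of the tuples with $B_t \neq B_{t+1}$ for all $t \in \ZZ/m\ZZ$. Then $H^\bullet(M;\QQ) \to H^\bullet(X;\QQ)$ is not surjective.
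\end{lemma}

\begin{proof}
Write $q$ for the Hodge--Deligne polynomial of $\mathbb{A}^1$. That of $G/B$ is $y = 1 + |\Pi| q + \cdots$. By inclusion--exclusion over the diagonals, that of $X$ is the chromatic polynomial of the $m$-cycle evaluated at $y$, namely $(y-1)^m + (-1)^m(y-1)$. Its coefficient of $q$ is $(-1)^m|\Pi| \neq 0$.

Suppose that restriction is surjective. By Poincar\'e duality, $H_c^\bullet(X;\QQ)$ embeds in $H^\bullet(M;\QQ)$ as a Hodge structure. So the coefficient of $q$ equals $\dim H^2_c(X;\QQ)$, and this group is the kernel of $H^2(M;\QQ) \to H^2(M-X;\QQ)$. Since $m \geq 3$, the set $M - X$ contains each copy of $G/B$ obtained by setting all but one coordinate equal to $B$. By the K\"unneth formula the kernel is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp-theorem}]
Choose a special cycle $i_1,\dots,i_m$, $S_1,\dots,S_m$ in $\FFF$.

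(1) Put $A_i := \varnothing$ for $i \in \{i_1,\dots,i_m\}$, and $A_i := \Pi$ otherwise. Let $\DDD$ consist of the constraints $(S_t,\varnothing)$. Then $X_{\bA,\DDD}$ is the space in Lemma~\ref{cycle-lemma}.

(2) Put $f(S_t) := n_{S_t}$, which is at most $n-1 \leq k$, and put $f(S) := 1$ for all other $S \in \FFF$. Write $M = Gr(\alpha,k)$ and $X = X_{\alpha,k,f}$. Let $T' = \CC^*$ act on $\CC^k = \CC^2 \oplus \CC^{k-2}$ with weights $0,0,1,2,\dots,k-2$.

Suppose that $H^\bullet(M;\QQ) \to H^\bullet(X;\QQ)$ is surjective. Every class on $M$ lifts to an equivariant class, so by the Leray--Hirsch theorem $H^\bullet_{T'}(M;\QQ) \to H^\bullet_{T'}(X;\QQ)$ is surjective. By the localization theorem, $H^\bullet(M';\QQ) \to H^\bullet(M' \cap X;\QQ)$ is then surjective for each connected component $M'$ of $M^{T'}$.

Since $n - m \leq k-2$, we may choose coordinate subspaces $D_1,\dots,D_r \subseteq \CC^{k-2}$ on disjoint sets of coordinates, with $\dim D_i = \alpha_i - 1$ for $i \in \{i_1,\dots,i_m\}$ and $\dim D_i = \alpha_i$ otherwise. Consider the tuples with $V_{i_t} = \ell_t \oplus D_{i_t}$ for lines $\ell_t \subseteq \CC^2$, and $V_i = D_i$ for all other $i$. They form a component $M' \cong (\PP^1)^m$ of $M^{T'}$. Such a tuple lies in $X$ exactly when $\ell_t \neq \ell_{t+1}$ for all $t$. This contradicts Lemma~\ref{cycle-lemma} for $SL_2$.

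Finally, if an open subset of $M$ has an affine paving, then its cohomology is spanned by classes of subvarieties, and these extend to $M$. So the spaces in (1) and (2) have no affine paving.
\end{proof}

\section{Open Problems}
\label{Open}

Theorems~\ref{main-theorem} and \ref{sharp-theorem} determine the supports for which the presentation always holds. They do not decide every individual $\DDD$. For example, take four points of $\PP^1$ and require that the points indexed by each of $\{1,2,4\}$, $\{2,3,4\}$, $\{1,3,4\}$ are not all equal. The support contains a special cycle. Nevertheless, the space is a union of cells of the paving attached to the totally balanced family $\{1,4\}$, $\{2,4\}$, $\{3,4\}$, so the presentation holds for it.

\begin{problem}
Characterize the individual pairs $(\bA,\DDD)$ for which $R_{\bA,\DDD} \to H^\bullet(X_{\bA,\DDD})$ is an isomorphism.
\end{problem}

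Another candidate for a symplectic version of $X_{\alpha,k}$ is the space of spanning tuples of isotropic subspaces of arbitrary dimensions. This space can have odd cohomology. Consider triples of isotropic planes that span $\mathbb{F}_q^6$. Bases of the planes give an alternating Gram matrix with zero diagonal blocks and $2 \times 2$ blocks $a,b,c$ in positions $(1,2)$, $(1,3)$, $(2,3)$. Its Pfaffian is a linear form in $c$. This form is nonzero exactly when $a^{\top} \left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right) b \neq 0$, which holds for $q(q^2-1)^2(q^3+2q-1)$ pairs $(a,b)$. Multiplying by $(q^4-q^3)\,|Sp_6(\mathbb{F}_q)|/|GL_2(\mathbb{F}_q)|^3$, we find that there are
\[
q^{10}\,(q^3+2q-1)\,\frac{(q^4-1)(q^6-1)}{(q-1)^2}
\]
such triples. The coefficient of $q^{10}$ is negative. By Katz's theorem \cite[Appendix]{HRV}, this count is the Hodge--Deligne polynomial of the complex variety, which therefore has odd cohomology.

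\begin{problem}
Compute the cohomology of the space of spanning tuples of isotropic subspaces of given dimensions in a symplectic or orthogonal vector space.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AES} J. Aslam, B. Erickson, and R. Sazdanovic. The simplicial chromatic polynomial: hypergraphs, matchings, and categorifications. arXiv:2612.04527.

\bibitem{AHW} A. Asok, M. Hoyois, and M. Wendt. Affine representability results in $\mathbb{A}^1$-homotopy theory, II: principal bundles and homogeneous spaces. {\em Geom. Topol.} {\bf 22} (2018), 1181--1225.

\bibitem{BT} A. Borel and J. Tits. Groupes r\'eductifs. {\em Publ. Math. IH\'ES} {\bf 27} (1965), 55--150.

\bibitem{Brault} J. Brault-Baron. Hypergraph acyclicity revisited. arXiv:1403.7076.

\bibitem{BK} A. E. Brouwer and A. W. J. Kolen. A super-balanced hypergraph has a nest point. Report, Mathematisch Centrum, Amsterdam, 1980.

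\bibitem{Carrell} J. B. Carrell. Orbits of the Weyl group and a theorem of DeConcini and Procesi. {\em Compositio Math.} {\bf 60} (1986), 45--52.

\bibitem{CMR} R. Chou, T. Matsumura, and B. Rhoades. Equivariant cohomology of Grassmannian spanning lines. arXiv:2410.02105.

\bibitem{Deligne} P. Deligne. Th\'eorie de Hodge, III. {\em Publ. Math. IH\'ES} {\bf 44} (1974), 5--77.

\bibitem{Fulton} W. Fulton. {\em Intersection Theory}, 2nd ed. Springer, 1998.

\bibitem{HRS} J. Haglund, B. Rhoades, and M. Shimozono. Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture. {\em Adv. Math.} {\bf 329} (2018), 851--915.

\bibitem{HRV} T. Hausel and F. Rodriguez-Villegas. Mixed Hodge polynomials of character varieties, with an appendix by N. M. Katz. {\em Invent. Math.} {\bf 174} (2008), 555--624.

\bibitem{HKS} A. J. Hoffman, A. W. J. Kolen, and M. Sakarovitch. Totally-balanced and greedy matrices. {\em SIAM J. Algebraic Discrete Methods} {\bf 6} (1985), 721--730.

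\bibitem{Macdonald} I. G. Macdonald. {\em Symmetric Functions and Hall Polynomials}, 2nd ed. Oxford University Press, 1995.

\bibitem{PR} B. Pawlowski and B. Rhoades. A flag variety for the Delta Conjecture. {\em Trans. Amer. Math. Soc.} {\bf 372} (2019), 8195--8248.

\bibitem{Petersen} D. Petersen. Cohomology of generalized configuration spaces. arXiv:1807.07293.

\bibitem{Pragacz} P. Pragacz. Enumerative geometry of degeneracy loci. {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 21} (1988), 413--454.

\bibitem{Raghunathan} M. S. Raghunathan. Principal bundles on affine space. In {\em C. P. Ramanujam: A Tribute}, Springer, 1978, 187--206.

\bibitem{Rhoades} B. Rhoades. Spanning subspace configurations. arXiv:1903.07579.

\bibitem{RW} B. Rhoades and A. T. Wilson. Line configurations and $r$-Stirling partitions. arXiv:1804.07879.

\bibitem{Tits} J. Tits. {\em Buildings of Spherical Type and Finite BN-Pairs}. Lecture Notes in Math. 386, Springer, 1974.

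\bibitem{Zeng} M. R. Zeng. The Grothendieck group of the variety of spanning line configurations. arXiv:2512.22769.

\end{thebibliography}

\end{document}
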